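\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\an}{\mathrm{an}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Borel hyperbolicity via Liouville's theorem]{Non-archimedean Borel hyperbolicity of the moduli space of curves via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed non-archimedean field of characteristic zero, and let $g\geq 2$ and $N\geq 3$. Sun proved that rigid analytic maps from reduced algebraic varieties to the moduli space $\mathcal{M}^{[N]}_{g,K}$ of curves with level structure are algebraic. We give a short proof. The Weierstrass divisor yields logarithmic differentials on the moduli space. Evaluated along a vector field on the source, they become homogeneous coordinates of the given map, and a Schwarz lemma shows that these coordinates grow polynomially. The argument needs no variation of Hodge structure, no Nevanlinna theory, no extension theorem and no reduction to curves.
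\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Green--Griffiths and Lang suggest that a hyperbolic variety should receive no transcendental maps from algebraic varieties. Borel \cite{Bor72} proved this for torsion-free arithmetic quotients of bounded symmetric domains, and Javanpeykar--Kucharczyk \cite{JK20} named the property after him. This paper concerns the rigid analytic version of the property for the fine moduli space $\mathcal{M}^{[N]}_{g,K}$ of smooth curves of genus $g$ with level $N$-structure.

Throughout, $K$ is an algebraically closed field of characteristic zero, complete for a non-trivial non-archimedean absolute value. The residue characteristic is arbitrary. Following Javanpeykar--Vezzani \cite{JV21}, a $K$-variety $X$ is called \emph{$K$-analytically Brody hyperbolic} if there is no non-constant analytic map $G^{\an}\to X^{\an}$ with $G$ a connected algebraic group over $K$.

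\begin{thmx}[Sun \cite{Sun20}]\label{brody}
For $g\geq 2$ and $N\geq 3$, the space $\mathcal{M}^{[N]}_{g,K}$ is $K$-analytically Brody hyperbolic.
\end{thmx}

In residue characteristic zero this is due to Javanpeykar--Vezzani. Sun obtained the general case from an algebraicity theorem, which is the main result of \cite{Sun20}.

\begin{defi}
A $K$-scheme $X$ of finite type is \emph{$K$-analytically Borel hyperbolic} if each analytic map $S^{\an}\to X^{\an}$, with $S$ reduced and of finite type over $K$, is the analytification of a morphism $S\to X$.
\end{defi}

\begin{thmx}[Sun \cite{Sun20}]\label{borel}
For $g\geq 2$ and $N\geq 3$, the space $\mathcal{M}^{[N]}_{g,K}$ is $K$-analytically Borel hyperbolic.
\end{thmx}

Our purpose is to simplify the proof of Theorem~\ref{borel}. Sun first reduces to one-dimensional $S$, by an induction based on a specialization lemma for power series. The Viehweg--Zuo construction \cite{VZ02}, which rests on variations of Hodge structure, then gives symmetric differentials on a desingularization of the Zariski closure of the image. Finally the big Picard theorem of Cherry--Ru \cite{CR04}, which rests on Nevanlinna theory, extends the map across the punctures, and rigid GAGA applies.

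We also use differentials, but we never compactify the source or extend the map $f$. Let $x_0,\dots,x_r$ be projective coordinates on a compactification of the moduli space. Let $\eta$ be a logarithmic differential with values in $\cO(-1)$, and let $v$ be an algebraic vector field on $S$. Then
\[
f=(\phi_0:\dots:\phi_r),\qquad \phi_i=(x_i\eta)(df(v)),
\]
wherever the right side is defined. Non-archimedean units have bounded logarithmic derivatives, so $\phi_i(s)$ is controlled by the radius of any disc through $s$ tangent to $v$. The flow of $v$ supplies discs whose radii shrink at most polynomially at infinity. Hence the $\phi_i$ have polynomial growth, and Liouville's theorem makes them rational. This works in every dimension. On an algebraic group the radius can be kept constant, which gives Theorem~\ref{brody} directly. The details are in Sections~\ref{tools} and~\ref{conclusion}.

The differentials are constructed in Section~\ref{weierstrass}, once and for all, independently of $f$. The point is that the Wronskian of a curve of genus $g$ is a pluricanonical form of degree $g(g+1)/2$ whose zeros have order at most $g(g-1)/2$. This lets us apply Nadel's vanishing theorem directly. Apart from resolution of singularities and basic algebraic and rigid geometry, the results we quote are the classical ones listed in Section~\ref{recollections}.

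Several ingredients come from earlier work. The positivity statement in Proposition~\ref{differentials} is known, and is recorded in \cite[\S1]{VZ02}. The proof given here combines the Wronskian, used for positivity by Arakelov \cite{Ara71}, with Viehweg's fibre product method \cite[Chapter~2]{Vie95}. Lemma~\ref{schwarz} is a form of the logarithmic derivative estimate of Cherry--Ru, which Huynh--Sun--Xie \cite{HSX20} extended to jets; we exploit the fact that its constant is independent of the map. Recovering a map from ratios of pulled-back forms is a familiar device in complex geometry, see \cite{KO71}. Our contribution is the growth argument, which replaces both the Picard theorem and the reduction to curves, together with the direct route to the differentials.

Sun also asked about the moduli space of abelian varieties. For maps defined over discretely valued $p$-adic fields, algebraicity was proved by Oswal--Shankar--Zhu \cite{OSZ23} using $p$-adic Hodge theory. We do not address that question here.

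\section{Recollections about stable curves and multiplier ideals}\label{recollections}

The statements in this section are algebraic, and hold over every algebraically closed field of characteristic zero. We often write line bundles additively.

\subsection{Stable curves}
Put $M=\mathcal{M}^{[N]}_{g,K}$. We take level structures to be symplectic, so that $M$ is connected. The other convention gives a finite disjoint union of copies of $M$, which makes no difference to the theorems. The variety $M$ is smooth, and \'etale over the stack $\mathcal{M}_g$. We use three facts about the Deligne--Mumford compactification $\overline{\mathcal{M}}_g$, with its normal crossing boundary $\delta$ and its Hodge class $\lambda$.
\begin{itemize}
\item[(a)] The universal curve over $M$ extends to a stable curve over the normalization $\overline M$ of the coarse space $\overline M_g$ in $M$ (\cite[\S3]{Del85}, \cite{vGO00}).
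\item[(b)] The Kodaira--Spencer map identifies $\Omega^1_{\overline{\mathcal{M}}_g}(\log\delta)$ with the direct image of the square of the relative dualizing sheaf (see \cite[\S3]{Hac08} for the Serre dual statement).
\item[(c)] The class $12\lambda-\delta$ is ample on $\overline M_g$ (Mumford; see \cite[Theorem~1.3]{CH88}).
\end{itemize}
By blowing up $\overline M$ outside $M$, we obtain a smooth projective variety $Y$ in which $D=Y\setminus M$ is a simple normal crossing divisor. Let $\pi\colon X\to Y$ be the stable curve given by (a), and put
\[
\omega=\omega_{X/Y},\qquad \lambda=\det\pi_*\omega,\qquad E=\pi_*(\omega^{\otimes2}).
\]
By (b), pulling back logarithmic forms gives a map of vector bundles
\begin{equation}\label{KS}
E\longrightarrow\Omega^1_Y(\log D),\quad\text{an isomorphism over }M.
\end{equation}
The morphism $Y\to\overline M$ has an effective divisor supported on $D$ whose negative is relatively ample. Adding a small multiple of it to $\delta/12$ and using (c), we get an effective $\QQ$-divisor $B$ such that
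\begin{equation}\label{ample}
\lambda-B\ \text{is ample on }Y,\qquad \operatorname{Supp}B\subset D.
\end{equation}

Let $X^m$ be the $m$-fold fibre product of $X$ over $Y$, with projections $p_i\colon X^m\to X$ and $\pi_m\colon X^m\to Y$. The map $\pi_m$ is flat with Gorenstein fibres, and is smooth outside a subset of codimension two. So $X^m$ is a normal projective variety, and $K_{X^m}=\pi_m^*K_Y+\sum_i p_i^*\omega$ is Cartier.

\subsection{Multiplier ideals}
An effective $\QQ$-divisor $\Delta$ on a smooth projective variety $Z$ has a multiplier ideal $\cJ(\Delta)\subset\cO_Z$. We use two of its properties.
\begin{itemize}
\item[(d)] \emph{Nadel vanishing} \cite[Theorem~9.4.8]{Laz04}. If $L$ is a line bundle and $L-\Delta$ is nef and big, then $H^i(Z,\cO_Z(K_Z+L)\otimes\cJ(\Delta))=0$ for $i>0$.
\item[(e)] \emph{Restriction} \cite[\S9.5.A]{Laz04}. Let $T\subset Z$ be a smooth subvariety not contained in $\operatorname{Supp}\Delta$. If $\Delta|_T$ has simple normal crossing support and coefficients $<1$, then $\cJ(\Delta)=\cO_Z$ near $T$.
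\end{itemize}

\section{Constructing differentials from Weierstrass points}\label{weierstrass}

\begin{lem}\label{decomposition}
There is an effective $\QQ$-Cartier $\QQ$-divisor $\Delta$ on $X$ such that $\omega-\Delta$ is ample and $\Delta$ restricts, on every fibre over $M$, to a divisor with coefficients $<1$.
\end{lem}

\begin{proof}
Put $\nu=g(g+1)/2$. Let $\sigma_1,\dots,\sigma_g$ be a local frame of $\pi_*\omega$, and write $\sigma_i=w_i\,dt$ in a relative coordinate $t$. The Wronskian
\[
\det\bigl(\partial_t^{\,j-1}w_i\bigr)\,(dt)^{\nu}\otimes(\sigma_1\wedge\dots\wedge\sigma_g)^{-1}
\]
is independent of these choices. It is a section of $\nu\omega-\pi^*\lambda$ on the smooth locus of $\pi$, and extends to $X$ by normality. Let $W$ be its zero scheme.

Let $x$ be a point of a smooth fibre $C$, and let $a_1<\dots<a_g$ be the vanishing orders at $x$ of the regular $1$-forms on $C$. Clifford's theorem gives $g-i+1=h^0(K_C-a_ix)\leq g-a_i/2$, that is, $a_i\leq2(i-1)$. In characteristic zero the Wronskian of $C$ vanishes at $x$ to order exactly
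\[
\sum_{i=1}^g\bigl(a_i-(i-1)\bigr)\leq\frac{g(g-1)}2<\nu.
\]
So for rational $0<\epsilon<1$ the divisor $\Delta=\frac{1-\epsilon}{\nu}(W+\pi^*B)$ has the required restriction to the fibres over $M$. Moreover,
\[
\omega-\Delta\sim_{\QQ}\epsilon\,\omega+\tfrac{1-\epsilon}{\nu}\,\pi^*(\lambda-B).
\]
This is ample for small $\epsilon$, by \eqref{ample} and the relative ampleness of $\omega$.
\end{proof}

\begin{prop}\label{differentials}
Let $A$ be a very ample divisor on $Y$. For some $m\geq1$, the bundle $\Omega^1_Y(\log D)^{\otimes m}(-A)$ is generated by its global sections at every point of $M$.
\end{prop}

\begin{proof}
By \eqref{KS} it suffices to treat $E^{\otimes m}(-A)$. Put $n=\dim Y$ and $P=K_Y+(n+1)A$, and choose $m$ so large that $H=\omega-\Delta-\frac1m\pi^*P$ is ample. Let $\mu\colon Z\to X^m$ be a projective resolution which is an isomorphism over $M$. Put $q_i=p_i\mu$, $h=\pi_m\mu$, and
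\[
L=\sum_i q_i^*\omega-h^*P,\qquad \Delta_Z=\sum_i q_i^*\Delta,\qquad
\cF=\cO_Z(K_Z+L)\otimes\cJ(\Delta_Z).
\]

The class $L-\Delta_Z=\mu^*\sum_i p_i^*H$ is nef and big, and remains so after adding $jh^*A$ with $j\geq0$. By (d), $H^i(Z,\cF(jh^*A))=0$ for $i>0$ and $j\geq0$. For $j\gg0$, Serre's theorems and the Leray spectral sequence show that $R^ih_*\cF=0$ for $i>0$. Hence $H^i(Y,(h_*\cF)(jA))=0$ for all $i>0$ and $j\geq0$. By Castelnuovo--Mumford regularity, $(h_*\cF)(nA)$ is globally generated.

Next, $K_Z+L+nh^*A=K_Z-h^*K_Y+\sum_i q_i^*\omega-h^*A$, and $\mu_*\cO_Z(K_Z)\subset\cO_{X^m}(K_{X^m})$ since $X^m$ is normal. The projection and K\"unneth formulas therefore give an inclusion
\begin{equation}\label{inclusion}
(h_*\cF)(nA)\subset\Bigl(\pi_{m*}\bigotimes_i p_i^*\omega^{\otimes2}\Bigr)(-A)=E^{\otimes m}(-A).
\end{equation}
A fibre of $h$ over $M$ is a product $C^m$ of copies of a smooth curve. On it, $\Delta_Z$ is a combination of distinct divisors $C\times\dots\times\{x\}\times\dots\times C$ with coefficients $<1$, by Lemma~\ref{decomposition}. By (e), $\cJ(\Delta_Z)$ is trivial over $M$. Thus \eqref{inclusion} is an equality over $M$.
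\end{proof}

\section{Tools from non-archimedean function theory}\label{tools}

\subsection{A Schwarz lemma}
Let $\DD=\operatorname{Sp}K\langle z\rangle$ be the closed unit disc. For a covariant $m$-tensor $\theta$ and a tangent vector $\xi$, we abbreviate $\theta(\xi,\dots,\xi)$ to $\theta(\xi)$.

\begin{lem}\label{schwarz}
Let $D$ be a simple normal crossing divisor on a smooth projective $K$-variety $Y$, and let $\theta\in H^0(Y,\Omega^1_Y(\log D)^{\otimes m})$. There is a constant $c$ such that $|\theta(\gamma'(0))|\leq c$ for all analytic maps $\gamma\colon\DD\to(Y\setminus D)^{\an}$.
\end{lem}

\begin{proof}
Near any point of $Y$ we can write
\begin{equation}\label{local}
\theta=\sum_J a_J\,\frac{du_{j_1}}{u_{j_1}}\otimes\dots\otimes\frac{du_{j_m}}{u_{j_m}},
\end{equation}
with the $a_J$ regular and the $u_j$ invertible off $D$. Indeed, take local coordinates adapted to $D$, and add $1$ to those that do not define a component of $D$. Choose finitely many sections $\sigma_i$ of one ample line bundle such that the open sets $Y_i=\{\sigma_i\neq0\}$ cover $Y$ and each carries an expression \eqref{local}.

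The $\sigma_i$ define a finite map to a projective space, so the $a_J$ on $Y_i$ are integral over the $K$-algebra generated by the ratios $\sigma_k/\sigma_i$. Fixing integral equations for them gives a constant $c$ with the following property. If $F$ is any valued extension of $K$, if $y\in Y(F)$, and if $i$ is chosen with $|\sigma_i(y)|$ maximal, then the coefficients on $Y_i$ satisfy $|a_J(y)|\leq c$.

Take for $F$ the fraction field of $K\langle z\rangle$, with the Gauss norm. We have $|u'|\leq|u|$ for $u\in K\langle z\rangle$, and hence $|u'/u|\leq1$ for all $u\in F^\times$. Since $K\langle z\rangle$ is a principal ideal domain, $\gamma$ has homogeneous coordinates in $K\langle z\rangle$, and so defines a point $y\in(Y\setminus D)(F)$. By \eqref{local}, the function $\theta(\gamma')\in K\langle z\rangle$ equals
\[
\sum_J a_J(y)\prod_{k=1}^m\frac{u_{j_k}(y)'}{u_{j_k}(y)}.
\]
Its Gauss norm is at most $c$, and this bounds its constant term.
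\end{proof}

\subsection{Flows and Liouville's theorem}
In this subsection $S$ is a smooth connected closed subvariety of an affine space with coordinates $t_1,\dots,t_l$. For $s\in S(K)$ put $\|s\|=\max(1,|t_1(s)|,\dots,|t_l(s)|)$. An analytic function $\phi$ on $S^{\an}$ has \emph{polynomial growth} if there are constants $c,e$ with $|\phi(s)|\leq c\|s\|^e$ for all $s\in S(K)$.

\begin{lem}\label{flow}
Let $v$ be an algebraic vector field on $S$. There are $\epsilon>0$ and $e\geq0$ such that, for every $s\in S(K)$, some analytic map $\gamma\colon\DD\to S^{\an}$ satisfies
\[
\gamma(0)=s,\qquad\gamma'(0)=b\,v(s)\quad\text{with }|b|=\epsilon\|s\|^{-e}.
\]
\end{lem}

\begin{proof}
Write the $v(t_i)$ as polynomials in $t$ of degree at most $e$, with coefficients of absolute value at most $a$. By induction, $v^k(t_i)$ is a polynomial of degree at most $1+ke$, with coefficients of absolute value at most $a^k$. We also have $|k!|\geq\rho^k$, where $\rho=|p|$ if the residue characteristic is $p>0$ and $\rho=1$ otherwise. Fix $\epsilon\in|K^\times|$ with $a\epsilon<\rho$, and choose $b\in K$ with $|b|=\epsilon\|s\|^{-e}$. By the Leibniz rule,
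\[
u\longmapsto\sum_{k\geq0}v^k(u)(s)\,\frac{(bz)^k}{k!}
\]
is a $K$-algebra homomorphism $\cO(S)\to K[\![z]\!]$. The $k$-th coefficient of the image of $t_i$ has absolute value at most $\|s\|(a\epsilon/\rho)^k$, which tends to zero. So the homomorphism lands in $K\langle z\rangle$, and it defines the required map.
\end{proof}

\begin{lem}\label{liouville}
An analytic function $\phi$ of polynomial growth on $S^{\an}$ is a regular function on some dense Zariski open subset of $S$.
\end{lem}

\begin{proof}
An entire function $\sum c_\alpha t^\alpha$ of polynomial growth on $\mathbb{A}^d$ is a polynomial. Indeed, Cauchy's inequalities give $|c_\alpha|R^{|\alpha|}\leq cR^e$ for all $R\geq1$ in $|K^\times|$.

In general, choose a Noether normalization $\tau\colon S\to\mathbb{A}^d$. It is flat because $S$ is smooth. So an analytic function $\psi$ on $S^{\an}$ has a trace $\Tr\psi$, an entire function whose values are the sums of $\psi$ over the fibres of $\tau$, with multiplicities. The $t_i$ are integral over $\cO(\mathbb{A}^d)$, so $\|s\|$ is bounded by a polynomial in $\|\tau(s)\|$. Hence $\Tr\psi$ is a polynomial whenever $\psi$ has polynomial growth.

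Choose $w_1,\dots,w_k\in\cO(S)$ forming a basis of $K(S)$ over $K(\mathbb{A}^d)$. Over a dense open subset $V\subset\mathbb{A}^d$ they form a basis of $\tau_*\cO_S$, and have a dual basis $w_1^*,\dots,w_k^*$ for the trace form. Then $\phi=\sum_j\Tr(\phi w_j)\,w_j^*$ on $\tau^{-1}(V)^{\an}$, and the right side is regular.
\end{proof}

\subsection{Dense open subsets}
The following facts are standard. We include the proof because Theorem~\ref{borel} allows singular and reducible sources.

\begin{lem}\label{dense}
Let $S$ be a reduced $K$-scheme of finite type and $S_0\subset S$ a dense open subset.
\begin{itemize}
\item[(i)] The only closed analytic subspace of $S^{\an}$ containing $S_0^{\an}$ is $S^{\an}$.
\item[(ii)] If $U$ is a separated $K$-scheme of finite type and $f\colon S^{\an}\to U^{\an}$ is algebraic on $S_0$, then $f$ is algebraic.
\end{itemize}
\end{lem}

\begin{proof}
(i) Locally on $S$ there is a non-zero-divisor $u$ vanishing on $S\setminus S_0$. The ideal of the subspace is locally killed by a power of $u$. By flatness $u$ remains a non-zero-divisor on $S^{\an}$, so the ideal is zero.

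(ii) Let $\Gamma\subset S\times U$ be the reduced closure of the graph of $f|_{S_0}$, with projections $p$ and $q$. By (i) for $S$, the map $(\mathrm{id},f)$ factors through $\Gamma^{\an}$. By (i) for $\Gamma$, we have $q^{\an}=f\circ p^{\an}$. Thus $p^{\an}$ is an isomorphism with inverse $(\mathrm{id},f)$. Analytification preserves $K$-points and their completed local rings, so $p$ is \'etale and bijective on $K$-points. It is therefore an isomorphism, and $f=(q\circ p^{-1})^{\an}$.
\end{proof}

We also use the identity theorem \cite[\S2]{Con99}: if $S$ is smooth and connected, a closed analytic subspace of $S^{\an}$ containing a non-empty open subset is all of $S^{\an}$. It follows that an analytic map $f\colon S^{\an}\to M^{\an}$ with $df=0$ is constant, because in characteristic zero its power series expansion at a point is constant.

\section{From polynomial growth to algebraicity}\label{conclusion}

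Let $Y$ be a smooth projective $K$-variety, $D$ a simple normal crossing divisor, $U=Y\setminus D$, and $A$ a very ample divisor. Embed $Y$ in $\mathbb{P}^r$ by a basis $x_0,\dots,x_r$ of $H^0(Y,\cO_Y(A))$, and let
\[
\eta\in H^0\bigl(Y,\Omega^1_Y(\log D)^{\otimes m}(-A)\bigr).
\]
Suppose we are given a smooth connected variety $S$, an algebraic vector field $v$ on $S$, and an analytic map $f\colon S^{\an}\to U^{\an}$. Define analytic functions on $S^{\an}$ by $\phi_i=(x_i\eta)(df(v))$. They are the products of the $f^*x_i$ with the single section $\eta(df(v))$ of $f^*\cO_Y(-A)$. Hence
\begin{equation}\label{coordinates}
f=(\phi_0:\dots:\phi_r)\quad\text{outside the common zeros of the }\phi_i.
\end{equation}
Now apply Lemma~\ref{schwarz} to the tensors $x_i\eta$ and the discs $f\circ\gamma$. It gives a constant $c$ such that, for all $s\in S(K)$ and $b\in K^\times$,
\begin{equation}\label{bound}
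|\phi_i(s)|\leq c\,|b|^{-m}\quad\text{if some }\gamma\colon\DD\to S^{\an}\text{ has }\gamma(0)=s,\ \gamma'(0)=b\,v(s).
\end{equation}

\begin{prop}\label{criterion}
Let $S$ be smooth, connected and affine, and let $f\colon S^{\an}\to U^{\an}$ be an analytic map. If $\eta(df(\xi))\neq0$ for some tangent vector $\xi$ of $S$, then $f$ is algebraic.
\end{prop}

\begin{proof}
Since $S$ is affine, $\xi$ extends to an algebraic vector field $v$. The corresponding $\phi_i$ are not all zero, and they have polynomial growth by Lemma~\ref{flow} and \eqref{bound}. By Lemma~\ref{liouville} they are regular on a dense open subset $S_0$. By Lemma~\ref{dense}(i) they do not all vanish identically there, so after shrinking $S_0$ one of them is invertible. Then $f$ is algebraic on $S_0$ by \eqref{coordinates}, and on $S$ by Lemma~\ref{dense}(ii).
\end{proof}

We now take $(Y,D)$ as in Section~\ref{recollections}, so that $U=M$, and $m$ as in Proposition~\ref{differentials}.

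\begin{proof}[Proof of Theorem~\ref{borel}]
Let $f\colon S^{\an}\to M^{\an}$ be analytic, with $S$ reduced and of finite type. Some dense open subset of $S$ is a disjoint union of smooth connected affine varieties. By Lemma~\ref{dense}(ii) we may therefore assume that $S$ is smooth, connected and affine. If $df=0$, then $f$ is constant. Otherwise $df(\xi)\neq0$ for some tangent vector $\xi$. Proposition~\ref{differentials} provides an $\eta$ with $\eta(df(\xi))\neq0$, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{brody}]
Let $G$ be a connected algebraic group over $K$; it is smooth since $K$ has characteristic zero. Suppose that $f\colon G^{\an}\to M^{\an}$ is not constant. Choose $\xi$ and $\eta$ as in the preceding proof, and extend $\xi$ to a left invariant vector field $v$. Lemma~\ref{flow}, applied to an affine neighbourhood of the identity, gives a disc with $\gamma(0)=1$ and $\gamma'(0)=b\,v(1)$, where $b\neq0$. Using its left translates in \eqref{bound}, we see that the $\phi_i$ are bounded on $G(K)$.

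By Lemma~\ref{liouville} the $\phi_i$ are regular on a dense open subset. A non-constant regular function on an irreducible variety omits only finitely many values, and so is unbounded. Thus the $\phi_i$ are constant on that subset, and on $G^{\an}$ by Lemma~\ref{dense}(i). They are not all zero, so \eqref{coordinates} shows that $f$ is constant, a contradiction.
\end{proof}

\begin{rmk}
Sections~\ref{recollections} and~\ref{weierstrass} are specific to families of curves, whereas Proposition~\ref{criterion} holds for any pair $(Y,D)$. For the families of higher-dimensional varieties also considered in \cite[\S5]{Sun20}, that proposition can replace the Cherry--Ru theorem and rigid GAGA, but the differentials must still be taken from \cite{VZ02}.
\end{rmk}

\end{document}
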